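# Global nonlinear stability of Minkowski space for massive gravity in two space dimensions, with asymptotically conical Cauchy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Minkowski space is globally nonlinearly stable in topologically massive gravity, new massive gravity and general massive gravity, the standard theories of gravitation in 2+1 dimensions with propagating gravitons. No symmetry, compact support or non-resonance condition is assumed. Small asymptotically conical data give causally geodesically complete space-times, whose curvature scatters and decays at the rate of a free Klein-Gordon field. The metric approaches a cone over a surface whose Gauss curvature is −1 minus the energy density of the gravitons. The proof combines an exact algebraic normal form, a weighted energy inequality on a convex Cauchy foliation, and a reduction to an ordinary differential equation.

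## Introduction

This paper concerns the long time behaviour of gravitational waves in two space dimensions. Einstein's vacuum equations have no such waves there, since their solutions are flat. The basic generally covariant equations that do have them are

$$-G+\frac1\mu C+\frac1{2m^2}K=0.\tag{1}$$

The unknown is a metric $g$ of signature $(-,+,+)$. Here $G$ is the Einstein tensor, $S=\mathrm{Ric}-\frac14Rg$ is the Schouten tensor, and $C=\operatorname{curl}S$ is the Cotton tensor, with $(\operatorname{curl}S)_{\alpha\beta}=\epsilon_\alpha{}^{\gamma\delta}\nabla_\gamma S_{\delta\beta}$. Finally,

$$K=2\Box \mathrm{Ric}-\tfrac12\nabla^2R-\tfrac12(\Box R)g-8\,\mathrm{Ric}^2+\tfrac92R\,\mathrm{Ric}+\big(3\operatorname{tr}\mathrm{Ric}^2-\tfrac{13}8R^2\big)g .$$

We allow $m\in\,]0,\infty]$ and $\mu\in(\mathbb R\setminus\{0\})\cup\{\infty\}$, not both infinite. The case $m=\infty$ is the *topologically massive gravity* of Deser, Jackiw and Templeton [11]. The cases $m<\infty$ are the *new* ($\mu=\infty$) and *general massive gravity* of Bergshoeff, Hohm and Townsend [3, 4].

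The linearized curvature solves Klein-Gordon equations, so in wave coordinates (1) couples quasi-linear wave and Klein-Gordon equations. Several features make the system difficult.

- The Klein-Gordon decay rate $t^{-1}$ is not integrable.
- The curvature is a *linear* source for the metric.
- The metric is conical at spatial infinity, so the perturbation does not decay.
- For $m<\infty$ there are two light cones, and the two masses are in resonance when $\mu^2=2m^2$.

In three space dimensions, the stability of Minkowski space is due to Christodoulou and Klainerman [7]. It was proved in wave coordinates by Lindblad and Rodnianski [23], and with a massive scalar field by LeFloch and Ma [21] and by Ionescu and Pausader [18].

In two space dimensions, quadratic Klein-Gordon equations were treated by Ozawa, Tsutaya and Tsutsumi [25] and by Delort, Fang and Xue [8]. Stingo [27], motivated by relativistic models, proved global existence for a quasi-linear wave-Klein-Gordon system with null forms and mildly decaying data. Later results include [13, 17, 24, 29]. They concern model systems on Minkowski space. For gravitational systems in 2+1 dimensions, Huneau [16] treated the massless system that describes vacuum with a translation Killing field, and [2, 6, 14] treat closed expanding surfaces.

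For (1), the linear theory [3, 4, 11] and the nonlinear count of degrees of freedom [5, 9] are known, as is a conserved Bel-Robinson tensor when $m=\infty$ [10]. We know of no earlier nonlinear stability theorem for any of these equations. We prove the following, stated precisely in Theorems 1.3 and 1.4.

**Theorem 1.** *For all $m,\mu$ as above, small asymptotically conical Cauchy data for (1) have a globally hyperbolic, causally geodesically complete development. Its curvature decays like the inverse of time and scatters. Every Schwartz solution of the linearized constraints is tangent to a family of such data.*

The data must approach a flat cone at a large polynomial rate, which we do not compute.

We now describe the proof. We start from the first order form of (1) used in [5]. Adding multiples of the curvature to the coframe and to the connection removes the linear sources exactly. This plays the role of Shatah's normal form [26], and a linear version for the metric appears in [4]. We then impose a temporal gauge on the new variables, in the spirit of Friedrich's frame reductions [15]. The result is a symmetric hyperbolic system for the curvature, coupled to transport equations with quadratic sources and no loss of derivatives.

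We next choose a convex Cauchy surface on which $r-t\simeq r^\nu$, for a small $\nu>0$. Below it, decay in $r-t$ is also decay in $r$, and an elementary energy estimate suffices. Above it, we use the parallel surfaces. They resemble Klainerman's hyperboloids [20] at late times but reach spatial infinity, as do the different surfaces of [22]. Their deviation from hyperboloids produces error terms that are not small. We absorb these with a weight related to Alinhac's ghost weight [1], which is possible when $\nu$ is small.

The energy is allowed to grow. As in [8, 20, 27], the sharp decay is recovered from an ordinary differential equation. The constraints leave only the helicity $\pm2$ part of the curvature at leading order. A product of two such parts has helicity $0$ or $\pm4$, so the differential equation has no long range term, whatever the masses.

## 1. Main Theorem and Preliminary Results

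### 1.1 Statement of the main theorem

**Notations.** Let $V=\mathbb R^{1+2}$, with standard basis $n_0,n_1,n_2$, Lorentz product $u\cdot v$, and cross product defined by $(u\times v)\cdot w=\det(u,v,w)$. For an endomorphism $L$ with Lorentz transpose $L^T$,

$$\begin{gathered}(u\times v)\times w=(v\cdot w)u-(u\cdot w)v,\\ u\times Lv+Lu\times v=(\operatorname{tr}L-L^T)(u\times v),\qquad Lu\times Lv=(\operatorname{cof}L)(u\times v).\end{gathered}\tag{1.1}$$

Let $\mathbb H$ be the hyperbolic plane of future unit vectors. Each $n\in\mathbb H$ defines a Euclidean norm $|v|^2=v\cdot v+2(v\cdot n)^2$. The map $J=n\times$ rotates $n^\perp$ by a right angle, and $Y_1\times Y_2=-n$ for an oriented orthonormal basis of $n^\perp$.

On $V$-valued forms, $\times$ includes the exterior product, so it is symmetric on 1-forms. A $V$-valued 1-form $\omega$ defines a connection $D_\omega=d+\omega\times$, with curvature $R_\omega=d\omega+\frac12\omega\times\omega$. We write $g=e\cdot e$, where $e$ is an oriented $V$-valued coframe, and view $S$ and $C$ as endomorphisms of $V$. Constants $c$ may depend on $m$ and $\mu$.

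If $m=\infty$, set $\Phi=\Phi_1=S$, $M=\mu$ and $Q=0$. Otherwise set

$$\Phi=(\Phi_1,\Phi_2)=\Big(S,\frac Cm\Big),\qquad M=\begin{pmatrix}0&m\\ m&-m^2/\mu\end{pmatrix},\qquad Q=\Big(0,-\frac1{2m}Se\times Se\Big).$$

In both cases $M$ is symmetric and invertible, and it acts on the index $i$ of $\Phi_i$.

**Lemma 1.1.** *Equation (1) is equivalent to the system*

$$D_\omega e=0,\qquad R_\omega=e\times Se,\qquad D_\omega(\Phi e)=\mathcal N:=e\times M\Phi e+Q.\tag{1.2}$$

*Its solutions satisfy*

$$\Phi=\Phi^T,\qquad F(\Phi)=0,\tag{1.3}$$

*where $F_1=\operatorname{tr}S-\frac1{2m^2}\operatorname{tr}\operatorname{cof}S$ and $F_2=\operatorname{tr}\Phi_2$.*

*Proof.* The first equation says that $\omega$ is the Levi-Civita connection. The Riemann tensor is the Kulkarni-Nomizu product of $g$ and $S$, and by (1.1) this is the second equation.

Represent a 2-form $\Omega$ by the endomorphism $[\Omega]$ such that $\Omega(X,Y)=[\Omega](eX\times eY)$. Then

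$$[e\times Le]=\operatorname{tr}L-L^T,\qquad [\tfrac12Le\times Le]=\operatorname{cof}L,\qquad [D_\omega(Le)]=-\operatorname{curl}L .$$

The first of these maps is bijective in $L$. Since $C$ is symmetric and traceless, it is characterized by $D_\omega(Se)=e\times Ce$. Also $[e\times Se]=-G$. This settles the case $m=\infty$.

Commuting derivatives gives $\operatorname{curl}C=\Box S-\nabla^2\operatorname{tr}S-3S^2+(\operatorname{tr}S^2)g$. Substituting $\mathrm{Ric}=S+(\operatorname{tr}S)g$ in $K$ then gives $K=2(\operatorname{curl}C-\operatorname{cof}S)$. So for $m<\infty$, equation (1) reads

$$D_\omega(Ce)=m^2\,e\times(S-C/\mu)e-\tfrac12Se\times Se .$$

Its trace is $F_1=0$. ∎

**Definition 1.2.** An *initial data set* on a surface $\Sigma$ is a smooth triple $(e,\omega,\Phi)$ on $\Sigma$, with $e\cdot e$ positive definite, that satisfies (1.2) and (1.3) on $\Sigma$.

Up to local Lorentz transformations, this amounts to prescribing the two fundamental forms and $\Phi$, subject to the constraint equations.

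Write $X=(t,x)\in V$, and let $(r,\theta)$ be polar coordinates for $x$. Fix a smooth cut-off $\zeta(r)$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. For smooth maps $\mathbf k,\mathbf k':\mathbb S^1\to V$, set

$$\bar e=dX+\big(\mathbf k(\theta)\times X+\mathbf k'(\theta)\big)\zeta\,d\theta,\qquad \bar\omega=\mathbf k(\theta)\,\zeta\,d\theta.\tag{1.4}$$

For $r\geq2$ this solves (1.2) with $\Phi=0$. Its holonomy can be any small Poincaré transformation. Constant multiples $\mathbf k,\mathbf k'$ of $n_0$ give the cone outside a spinning particle [12]. We consider data on $\{t=0\}$ such that, for some $\mathbf k$ and $\mathbf k'$,

$$\|(\mathbf k,\mathbf k')\|_{C^8}+\sup_x\,\langle x\rangle^N\big|\partial_x^{\le8}(e-\bar e,\ \omega-\bar\omega,\ \Phi)\big|\le\varepsilon.\tag{1.5}$$

**Theorem 1.3 (Main Theorem).** *There are $N,\varepsilon_0>0$, depending only on $m$ and $\mu$, with the following property. Every initial data set on $\mathbb R^2$ satisfying (1.5) with $\varepsilon\le\varepsilon_0$ is induced on a Cauchy surface of a smooth, globally hyperbolic, causally geodesically complete solution of (1).*

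*The future of this surface consists of two regions. In the exterior region $\mathcal D$, one has $|\Phi|\lesssim\varepsilon\langle x\rangle^{-3}$. Every future inextendible causal curve enters the expanding region $[0,\infty[_s\times\mathbb H_y$ and stays there. In that region, with norms and $J$ defined by $n=y$, the following hold.*

*(i) $|\Phi|\lesssim\varepsilon(1+s)^{-1}$.*

*(ii) There are $C^1$ fields $\chi_\infty=\mathrm{Id}+O(\varepsilon)$ and $\Phi_\infty=O(\varepsilon)$ of endomorphisms of $T_y\mathbb H=y^\perp$, the latter symmetric and traceless, such that, locally uniformly in $y$,*

$$e(\partial_s)=y+O(s^{-1}),\qquad s^{-1}e|_{T\mathbb H}=\chi_\infty+O(s^{-\frac12}),\qquad s\Phi=\exp(sJM)\Phi_\infty+O(\varepsilon s^{-\frac12}).$$

*Thus $g$ is asymptotic to $-ds^2+s^2g_\infty$, where $g_\infty=\chi_\infty\cdot\chi_\infty$.*

*(iii) The Gauss curvature of $g_\infty$ is $-1-\frac12|M^{-1}\Phi_\infty|^2$.*

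*The same description holds in the past.*

For symmetric traceless $\Phi$, the linearized constraint is

$$\mathcal L\Phi:=(\partial_1\Phi)n_2-(\partial_2\Phi)n_1-M\Phi n_0=0.$$

**Theorem 1.4.** *Let $\Phi^{\rm lin}$ be a symmetric traceless Schwartz solution of $\mathcal L\Phi^{\rm lin}=0$. For small $\varepsilon$ there is an initial data set with $\Phi=\varepsilon\Phi^{\rm lin}+O(\varepsilon^2)$ for which the left hand side of (1.5) is $O(\varepsilon)$. If $\Phi^{\rm lin}\neq0$, then $\Phi_\infty\neq0$ for small $\varepsilon>0$, so the rate in (i) is sharp.*

Theorem 1.4 is proved in the appendix.

### 1.2 Preliminary Results

#### 1.2.1 An exact normal form

Set $P=(M^{-1}\Phi)_1$, $P'=(M^{-2}\Phi)_1$ and

$$A=\omega-Pe,\qquad E=(I+P')e,\qquad \varphi=\Phi e.$$

For small $\Phi$ this is an invertible algebraic change of unknowns.

**Lemma 1.5.** *System (1.2) is equivalent to*

$$D_AE=Q_E,\qquad R_A=Q_A,\qquad D_A\varphi=E\times M\varphi+Q_\Phi,\tag{1.6}$$

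*where $Q_E,Q_A,Q_\Phi$ are linear combinations of the forms $\varphi_i\times\varphi_j$ with constant coefficients. Moreover*

$$Q_A=\tfrac12\sum_i(M^{-1}\varphi)_i\times(M^{-1}\varphi)_i.\tag{1.7}$$

*Proof.* The last equation in (1.2) is the last one in (1.6), with $Q_\Phi=Q-Pe\times\varphi-P'e\times M\varphi$. It implies

$$D_\omega(Pe)=e\times Se+(M^{-1}Q)_1,\qquad D_\omega(P'e)=e\times Pe+(M^{-2}Q)_1.$$

Therefore

$$\begin{aligned}R_A&=(R_\omega-e\times Se)+\tfrac12Pe\times Pe-(M^{-1}Q)_1,\\ D_AE&=D_\omega e+(M^{-2}Q)_1-Pe\times P'e .\end{aligned}$$

For $m<\infty$ we have $(M^{-1}Q)_1=-\frac1{2m^2}Se\times Se$ and $(M^{-1}\Phi)_2=S/m$, which gives (1.7). ∎

#### 1.2.2 Symmetrization and local existence

Fix a smooth map $n:\Sigma\to\mathbb H$. On $\mathbb R_s\times\Sigma$ we impose the gauge

$$E(\partial_s)=n,\qquad A(\partial_s)=0.\tag{1.8}$$

Let $\iota$ denote contraction with $\partial_s$. The spatial parts of $E$ and $A$ satisfy

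$$\partial_sE=dn+A\times n+\iota Q_E,\qquad \partial_sA=\iota Q_A.\tag{1.9}$$

Take components in an oriented orthonormal basis $(n,Y_1,Y_2)$ of $V$. Let $\nabla_\alpha$ be the $\omega$-covariant derivative along the frame dual to $e$. In $\Phi_{\alpha\gamma}$ and $\mathcal N_{\alpha\beta\gamma}$, the last index refers to the value in $V$.

Extend $F$ to non-symmetric $\Phi$ by evaluating it on the symmetric part. For each $i$, which we now omit, put $h^{\alpha\beta}=\partial F/\partial\Phi_{\alpha\beta}$. This is a symmetric $O(|\Phi|)$ perturbation of the inverse Minkowski metric. Equations (1.2) and (1.3) imply

$$\nabla_0\Phi_{j\gamma}-\nabla_j\Phi_{0\gamma}=\mathcal N_{0j\gamma}\quad(j=1,2),\qquad h^{\alpha\beta}\nabla_\alpha\Phi_{\beta\gamma}=h^{\alpha\beta}\mathcal N_{\alpha\gamma\beta}.\tag{1.10}$$

We call (1.9)–(1.10), with $\Phi$ unconstrained, the *reduced system*.

For fixed $\gamma$ put $v_\alpha=\Phi_{\alpha\gamma}$. An invertible linear combination of the equations (1.10) has left hand sides

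$$-h^{00}\nabla_0v_0-2h^{0j}\nabla_jv_0-h^{ij}\nabla_iv_j,\qquad h^{ij}\nabla_0v_j-h^{ij}\nabla_jv_0 .$$

So the reduced system is symmetric hyperbolic.

Let $X_\alpha$ be the frame dual to $E$. When (1.3) holds, $\operatorname{tr}\Phi$ is quadratic, and by (1.1) the symmetrized equations read

$$\mathsf B^\alpha(\Phi)\nabla^A_{X_\alpha}\Phi=\mathsf M\Phi+O(|\Phi|^2),\qquad \mathsf M\Phi:=-M\Phi J.\tag{1.11}$$

The remainder is a smooth function of $\Phi$. For the Euclidean product, the matrices $\mathsf B^\alpha$ are symmetric and $\mathsf M$ is skew. At $\Phi=0$,

$$\mathsf B^0=I,\qquad(\mathsf B^jv)_0=-v_j,\qquad(\mathsf B^jv)_i=-\delta_{ij}v_0.$$

Call a covector $\xi$ *admissible* if its components $(\xi_0,\xi')$ in the frame $X_\alpha$ satisfy

$$\mathfrak a(\xi):=\xi_0-|\xi'|-c_0|\Phi||\xi|>0 ,$$

where $c_0$ is a large fixed constant. Admissible covectors form a convex cone. They are timelike for $g$, and the symbol of the reduced system is positive definite on them.

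We use the standard theory of quasi-linear symmetric hyperbolic systems [19], [28, Ch. 16]. On $\mathbb R^2$ or $\mathbb H$, data in $H^j$, $j\ge3$, give a unique local solution, continuous with values in $H^j$ and with finite speed of propagation. Smoothness persists, and so do polynomial weights on $\mathbb R^2$. The solution continues as long as its $C^1$ norm is bounded and the system stays uniformly hyperbolic.

**Proposition 1.6.** *Consider an initial data set with $|\Phi|$ small and $ds$ admissible.*

*(i) The solution of the reduced system satisfies (1.2) and (1.3) in every compact region where $|\Phi|$ is small, $ds$ is admissible, and the boundary consists of a part of $\Sigma$ and of surfaces with admissible outer conormal.*

*(ii) On either side of $\Sigma$, two solutions of (1.2) inducing these data agree near $\Sigma$, up to a diffeomorphism and a local Lorentz transformation.*

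*Proof.* (i) Let $\mathcal T,\mathcal R,\mathcal S$ be the left minus the right hand sides in (1.2), and let $\Xi_{\alpha\beta}=\Phi_{\alpha\beta}-\Phi_{\beta\alpha}$. Write $\equiv$ for equality modulo linear combinations, with smooth coefficients, of the components of $\mathcal T,\mathcal R,\mathcal S,\Xi,F$.

If $\eta,\eta'\in\{e,\varphi_1,\varphi_2\}$, the first identity in (1.1) gives $(\eta\times\eta')\times e\equiv0$. It follows that $D_\omega(e\times\varphi_i)\equiv0$. By the Jacobi identity, it also follows that

$$(e\times\eta)\times\eta'+(e\times\eta')\times\eta\equiv0.$$

Now use $D_\omega R_\omega=0$ and $D_\omega^2=R_\omega\times$. We obtain $D_\omega\mathcal T\equiv0$, $D_\omega\mathcal R\equiv0$, and

$$D_\omega\mathcal S_1\equiv(e\times\varphi_1)\times\varphi_1\equiv0,\qquad D_\omega\mathcal S_2\equiv(e\times\varphi_1)\times\varphi_2+(e\times\varphi_2)\times\varphi_1\equiv0 .$$

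Since $\Phi$ is small, we may replace $\mathcal T,\mathcal R,\mathcal S$ by

$$\mathcal T'=\mathcal T+(M^{-2}\mathcal S)_1,\qquad \mathcal R'=\mathcal R-(M^{-1}\mathcal S)_1,\qquad \mathcal S'=\mathcal S-\Phi\mathcal T .$$

Their exterior derivatives are also $\equiv0$. Equations (1.9) say that $\partial_s$ annihilates $\mathcal T'$ and $\mathcal R'$. The first equation in (1.10) says that $e^{-1}n$ annihilates $\mathcal S'$. By Cartan's formula, each of the three forms solves a transport equation along the corresponding vector field, with right hand side $\equiv0$.

We have $\mathcal S'_{\alpha\beta\gamma}=\nabla_\alpha\Phi_{\beta\gamma}-\nabla_\beta\Phi_{\alpha\gamma}-\mathcal N_{\alpha\beta\gamma}$. The cyclic sum of $\mathcal N_{012}$ is $\operatorname{tr}[\mathcal N]$, which equals $2MF$ up to terms containing $\Xi$. Taking the cyclic sum of $\mathcal S'$, and using the second equation in (1.10), we get

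$$\nabla_0\Xi_{12}+\nabla_1\Xi_{20}+\nabla_2\Xi_{01}\equiv0,\qquad h^{\alpha\beta}\nabla_\alpha\Xi_{\gamma\beta}-\nabla_\gamma F=h^{\alpha\beta}\mathcal S'_{\alpha\gamma\beta}\equiv0.$$

In an $h$-orthonormal frame these equations read

$$\begin{aligned}\nabla_0F&\equiv\nabla_1\Xi_{01}+\nabla_2\Xi_{02},&\nabla_0\Xi_{12}&\equiv\nabla_1\Xi_{02}-\nabla_2\Xi_{01},\\ \nabla_0\Xi_{01}&\equiv\nabla_1F-\nabla_2\Xi_{12},&\nabla_0\Xi_{02}&\equiv\nabla_2F+\nabla_1\Xi_{12}.\end{aligned}$$

Thus $(\mathcal T',\mathcal R',\mathcal S',\Xi,F)$ solves a linear homogeneous symmetric system, whose symbol is positive definite on admissible covectors. It vanishes on $\Sigma$, because each of the 2-forms pulls back to zero and is annihilated by a transversal vector. The energy inequality shows that it vanishes in the whole region.

(ii) From $\Sigma$, issue the curves $\gamma$ with $E(\dot\gamma)=n$ initially and $E(\dot\gamma)$ parallel for $A$. Use them as $s$-lines, and trivialize $V$ by $A$-parallel transport along them. This puts any solution in the gauge (1.8), where uniqueness for the reduced system applies. ∎

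#### 1.2.3 A convex Cauchy surface and the bootstrap argument

Over $\mathbb H$ we split $V=\mathbb Ry\oplus T_y\mathbb H$. We use the norm defined by $y$ and the direct sum connection $\bar\nabla$, for which $y$ is parallel. The flat derivative is $\bar\nabla+\Gamma$, where

$$\Gamma_Yy=Y,\qquad \Gamma_YY'=(Y\cdot Y')\,y\qquad(Y,Y'\in T_y\mathbb H).$$

The tensor $\Gamma$ is parallel. The function $z=y^0=\cosh\rho$ satisfies $\bar\nabla z=zy-n_0$, $|dz|^2=z^2-1$ and $\bar\nabla^2z=z\,\mathrm{Id}$.

For $p\in\,]1,2]$ set

$$b=z^p,\qquad X_*(y)=by-\frac p{p-1}(z^{p-1}-1)\,n_0 .$$

Then $dX_*=B:=b\,(\mathrm{Id}+pz^{-2}\,\bar\nabla z\otimes dz)$, and

$$b\le B\le3b,\qquad|db|\le pb,\qquad|\bar\nabla^jb|+|\bar\nabla^jB|\le c_jb,\tag{1.12}$$

with $c_j$ independent of $p$.

The surface $\Sigma_*=X_*(\mathbb H)$ has unit normal $y$. It is a radial graph $t=t_*(r)\ge1$ with slope $\tanh\rho$. On it,

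$$r=z^p\sinh\rho,\qquad r-t+1=z^{p-1}\big(1-z\exp(-\rho)\big)+\frac{z^{p-1}-1}{p-1}.$$

Let $\mathcal D=\{0\le t\le t_*(r)\}$, $q=2+\langle r\rangle-t$ and $\nu=\frac{p-1}{p+1}$. With constants depending on $p$,

$$\begin{gathered}q\simeq z^{p-1},\qquad \langle r\rangle\simeq z^{p+1}\qquad\text{on }\Sigma_*,\\ q\ge1,\qquad\langle r\rangle^\nu\lesssim q\lesssim\langle r\rangle,\qquad1+t\le3\langle r\rangle\qquad\text{in }\mathcal D.\end{gathered}\tag{1.13}$$

In the expanding region we use the gauge (1.8) with $\Sigma=\mathbb H$ and $n=y$. The initial data set will satisfy

$$E\cdot y=0,\qquad\|b^{-1}(E-B)\|_{C^5(\mathbb H)}+\|A\|_{C^5(\mathbb H)}+\|b\Phi\|_{H^5(\mathbb H)}\le\varepsilon.\tag{1.14}$$

Write $E=(ds+\tau)\,y+E^\perp$, where $\tau$ is a 1-form on $\mathbb H$ and $E^\perp$ is an endomorphism of $T\mathbb H$. Put $\ell=s+b$, and define $U=(\psi,u,w,\tau)$ by

$$\psi=\ell\Phi,\qquad \ell u=E^\perp-E^\perp(0)-s\big(\mathrm{Id}+A(0)\times y\big),\qquad w=A-A(0).$$

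Then $U(0)=(b\Phi,0,0,0)$. Note that $U=0$ solves the reduced system.

**Theorem 1.7 (Bootstrap Argument).** *There are $p\in\,]1,2]$ and $c>0$ such that the following holds for small $\varepsilon$. If the data satisfy (1.14), and the solution $U\in C^0([0,T];H^5)$ satisfies*

$$\|U(s)\|_{C^1}\le\varepsilon^{1/2}\qquad(0\le s\le T),\tag{1.15}$$

*then $\|U(s)\|_{C^1}\le c\varepsilon$ on $[0,T]$.*

Under (1.15) the covector $ds$ is admissible. By Proposition 1.6 we may then use all of (1.3), (1.6) and (1.11).

## 2. Energy Estimates

### 2.1 The exterior region

**Proposition 2.1.** *For each $p\in\,]1,2]$ there is $N$ such that, for small $\varepsilon$, data satisfying (1.5) have a smooth development on $\mathcal D$ with the following properties.*

*(i) $|\Phi|\lesssim\varepsilon\langle r\rangle^{-3}$.*

*(ii) The conormal of $\Sigma_*$ is admissible, and every future inextendible causal curve of $\mathcal D$ reaches $\Sigma_*$.*

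*(iii) After a local Lorentz transformation, the data induced on $\mathbb H$ by $X_*$ satisfy (1.14) with $c\varepsilon$ in place of $\varepsilon$.*

*Proof.* Use the gauge (1.8) with $s=t$ and $n=n_0$. The triple $(\bar e,\bar\omega,0)$ solves the reduced system. In $\mathcal D$ we have $\bar e-dX=O(\varepsilon)$. The form $\bar\omega$, and the derivatives of $\bar e$ and $\bar\omega$ of orders 1 to 8, are $O(\varepsilon\langle r\rangle^{-1})$. Set

$$W=\Big(\frac{E-\bar e}{1+t},\ A-\bar\omega,\ \Phi\Big),$$

and assume that on $\mathcal D\cap\{t\le T\}$

$$|\partial_x^{\le6}W|\le\varepsilon^{1/2}\langle r\rangle^{-3}.\tag{2.1}$$

*The light cones.* Write $\mathcal K=\zeta\,(\mathbf k\times X+\mathbf k')$ in the polar basis of $V$. The frame dual to $\bar e$ is

$$\partial_t,\qquad\partial_r,\qquad(r+\mathcal K^\theta)^{-1}(\partial_\theta-\mathcal K^0\partial_t-\mathcal K^r\partial_r).$$

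For $0\le v\le1$ we have $\mathcal K^0-v\mathcal K^r=\zeta\,(r-vt)\mathbf k^\theta+O(\varepsilon)$. So the components of $dt-v\,dr$ in this frame are $1$, $-v$ and $O\big(\varepsilon(q/\langle r\rangle+1-v)\big)$. Using (2.1), we get

$$\mathfrak a(dt-v\,dr)\ge\tfrac14(1-v^2)-c\varepsilon^{1/2}q^2\langle r\rangle^{-2}.$$

Taking $v=0$ shows that $dt$ is admissible. For $v=\tanh\rho$ on $\Sigma_*$ we have $1-v^2=z^{-2}\simeq q/\langle r\rangle$, so the conormal of $\Sigma_*$ is admissible. Proposition 1.6 therefore applies. Finally, taking $v=r/\langle r\rangle$ shows that

$$-dq+c\varepsilon^{1/2}\frac q{1+t}\,dt\quad\text{is admissible.}\tag{2.2}$$

*The energy.* Let $\mathsf G^0=I+O(\varepsilon^{1/2})$ be the coefficient of $\partial_t$ in (1.11). On the section $\mathcal D_t$ of $\mathcal D$ at time $t$, put

$$\mathcal E(t)=\sum_{j\le8}\int_{\mathcal D_t}q^{2N-4}\Big(|\partial_x^jW_1|^2+|\partial_x^jW_2|^2+\langle\mathsf G^0\partial_x^j\Phi,\partial_x^j\Phi\rangle\Big)dx .$$

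Then $\mathcal E(0)\lesssim\varepsilon^2$. By (1.9),

$$(1+t)\partial_tW_1=W_2\times n_0-W_1+O(|\Phi|^2),\qquad\partial_tW_2=O(|\Phi|^2).$$

Differentiate these equations and (1.11) up to eight times in $x$. The terms in $\mathcal E'$ are as follows.

- The linear terms just displayed contribute at most $\mathcal E/(2(1+t))$.
- The term $\mathsf M$ contributes nothing, since it is skew.
- The flux through $\Sigma_*$ has the good sign.
- By (2.2), the derivatives of the weight contribute at most $c_N\varepsilon^{1/2}\mathcal E/(1+t)$.
- The other terms linear in $W$ have a coefficient $O(\varepsilon\langle r\rangle^{-1})$.
- The nonlinear terms carry at most nine derivatives in total and at most eight on each factor, once time derivatives are eliminated by the equations. All factors but one are then bounded by (2.1), and each factor $E-\bar e$ costs $1+t\lesssim\langle r\rangle$. They contribute at most $c\varepsilon^{1/2}\mathcal E/(1+t)$.

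For small $\varepsilon$ we obtain $\mathcal E'\le\mathcal E/(1+t)$, so $\mathcal E\lesssim\varepsilon^2(1+t)$. Each $\mathcal D_t$ is the plane or the exterior of a disc, so the Sobolev inequality holds on it uniformly. With (1.13),

$$|\partial_x^{\le6}W|\lesssim\varepsilon\langle r\rangle^{\frac12-\nu(N-2)}.\tag{2.3}$$

For large $N$ this improves (2.1). To continue past time $T$, extend the data across the missing disc, which does not affect the solution in $\mathcal D$. Hence the solution exists in all of $\mathcal D$, and (i) holds. By the equations, (2.3) also holds for space-time derivatives.

Along a future causal curve, $|dx/dt|\le2$, and (2.2) gives $q\lesssim(1+t)^{c\varepsilon^{1/2}}$. In $\mathcal D$ we have $q\gtrsim(1+t)^\nu$. So the curve reaches $\Sigma_*$ in finite time, which proves (ii).

*The data on $\Sigma_*$.* Pulling back by $X_*$ and taking up to six derivatives $\bar\nabla$ costs a fixed power of $z\lesssim\langle r\rangle$. For large $N$, (2.3) shows that $E-\bar e$, $A-\bar\omega$ and $\Phi$ are $O(\varepsilon z^{-3})$, together with these derivatives. The area element of $\mathbb H$ is $dz\,d\theta$, so $\|b\Phi\|_{H^5}\lesssim\varepsilon$.

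A constant vector of $V$ has all its $\bar\nabla$-derivatives $O(z)$. Hence the form

$$d\theta=(z^2-1)^{-1}(n_0\times y)\cdot dy$$

and its derivatives are $O(z^{-1})$ on the support of $\zeta$. Up to order six, it follows that $\mathbf k=O(\varepsilon z)$ and that

$$\mathbf k\times X_*+\mathbf k'=b\,\mathbf k\times y-\tfrac p{p-1}(z^{p-1}-1)\,\mathbf k\times n_0+\mathbf k'=O(\varepsilon bz).$$

Therefore $A$ and $b^{-1}(E-B)$ are $O(\varepsilon)$ in $C^6(\mathbb H)$.

The unit normal to the plane $E(T_y\mathbb H)$ is then $y+O(\varepsilon)$ in $C^6$. Apply the boost that takes this normal to $y$. It changes $A$ by $O(\varepsilon)$ in $C^5$ and gives (1.14). ∎

### 2.2 The expanding region

Assume (1.14) and (1.15), and set $\sigma=b/\ell\in\,]0,1]$. Until $p$ is chosen, all constants are independent of $p$. We have

$$\mathsf E:=\frac{E^\perp}\ell=\mathrm{Id}+\sigma\Big(\frac Bb-\mathrm{Id}\Big)+\mathsf r+u,\qquad\mathsf r=\frac{E^\perp(0)-B+sA(0)\times y}\ell .$$

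Collect the background quantities in $\mathcal B=\big(\sigma(B/b-\mathrm{Id}),\ \sigma\,db/b,\ \mathsf r,\ A(0)\big)$. By (1.12) and (1.14),

$$|\bar\nabla^{\le5}\mathcal B|+|\partial_s\mathcal B|\lesssim\sigma+\varepsilon,\qquad|\bar\nabla^j\ell^{-1}|\lesssim\sigma/\ell\quad(1\le j\le5).\tag{2.4}$$

The frame dual to $E$ is $X_0=\partial_s$ and $X_i=\ell^{-1}\big(\mathsf E^{-1}Y_i-\tau(\mathsf E^{-1}Y_i)\,\partial_s\big)$. Also $\nabla^A_{\partial_s}=\partial_s$ and $\nabla^A_Y=\bar\nabla_Y+\Gamma_Y+A(Y)\times$. So (1.11) and (1.9) become

$$\mathsf G^0\partial_s\psi+\ell^{-1}\mathsf G^i\bar\nabla_i\psi=\mathsf M\psi+\ell^{-1}(\mathsf L+\mathsf c)\psi,\tag{2.5}$$

$$\ell\,\partial_su=w\times y-u+\mathsf c'\psi,\qquad\ell\,\partial_s(w,\tau)=\mathsf c''\psi.\tag{2.6}$$

The matrices $\mathsf G^0$ and $\mathsf G^i$ are symmetric, and

$$\mathsf G^0=I+\ell^{-1}\mathsf c^0,\qquad\mathsf G^i=(\mathsf E^{-1})^i_j\,\mathsf B^j(\Phi)=\mathsf B^i(0)+\mathsf c^i,\qquad\mathsf L=I-\mathsf B^i(0)\Gamma_i .$$

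All the coefficients $\mathsf c$ are smooth tensorial functions of $(U,\mathcal B,\ell^{-1})$ that vanish when $U=\mathcal B=0$. The factor $\ell^{-1}$ in $\mathsf G^0-I$ matters, because $\partial_s\psi$ does not decay. It is available because the normal form leaves only a quadratic source for $\tau$.

**Lemma 2.2.** *If $\xi$ is symmetric and traceless, then $\langle\mathsf L\xi,\xi\rangle=-3\sum_\gamma\xi_{0\gamma}^2\le0$.*

*Proof.* Write $(\Gamma_i\xi)(v,v')=-\xi(\Gamma_iv,v')-\xi(v,\Gamma_iv')$, and sum over repeated indices with Euclidean signs. Then

$$\begin{aligned}-\langle\mathsf B^i(0)\Gamma_i\xi,\xi\rangle&=\xi_{i\gamma}(\Gamma_i\xi)_{0\gamma}+\xi_{0\gamma}(\Gamma_i\xi)_{i\gamma}\\&=-\xi_{i\gamma}\xi_{i\gamma}-2\xi_{0\gamma}\xi_{0\gamma}-2(\xi_{i0}\xi_{0i}+\xi_{ii}\xi_{00}).\end{aligned}$$

Now use $\xi_{i0}=\xi_{0i}$ and $\xi_{ii}=\xi_{00}$, and add $|\xi|^2$. ∎

The next lemma provides the weight that absorbs the terms of size $\sigma/\ell$.

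**Lemma 2.3.** *Let $\Lambda\ge2$, $\delta=\frac1{4\Lambda}$, $p=1+\frac\delta2$ and $\varpi=(\sigma+\delta)^\Lambda\ell^{-1}$. For small $\varepsilon$,*

$$\partial_s\varpi\,\mathsf G^0+\ell^{-1}\bar\nabla_i\varpi\,\mathsf G^i\le-\frac\varpi\ell\Big((\Lambda-2)\sigma+\frac12\Big)\mathsf G^0 .$$

*The same inequality holds with $(\mathsf G^0,\mathsf G^i)$ replaced by $(1,0)$.*

*Proof.* Since $B\ge b$, the operator norm of $\mathsf E^{-1}$ is at most $1+c\varepsilon^{1/2}$. Hence $\eta_i\mathsf G^i\le\upsilon|\eta|\,\mathsf G^0$ for every covector $\eta$, with $\upsilon=1+c\varepsilon^{1/2}$. For small $\varepsilon$ we have $p\upsilon\le1+\delta$.

We have $\partial_s\sigma=-\sigma/\ell$, $|d\sigma|\le p\sigma(1-\sigma)$ and $|d\ell|\le p\sigma\ell$, where $d$ is the differential on $\mathbb H$. Therefore

$$\ell\,\partial_s\log\varpi+\upsilon|d\log\varpi|\le-\Lambda\frac{\sigma(\sigma-\delta)}{\sigma+\delta}-1+2\sigma\le-\Lambda(\sigma-2\delta)-1+2\sigma .$$

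The right hand side equals $-(\Lambda-2)\sigma-\frac12$. ∎

**Proposition 2.4 (Energy estimate).** *There is $p\in\,]1,2]$ such that, for small $\varepsilon$, (1.14) and (1.15) imply*

$$|\bar\nabla^{\le3}U|\lesssim\varepsilon\,\ell^{1/2}\qquad\text{on }[0,T]\times\mathbb H.\tag{2.7}$$

*Proof.* Apply $\bar\nabla^j$, $j\le5$, to (2.5). In the commutator with $\mathsf G^0$, use (2.5) to express $\partial_s\psi$ through $\psi$ and $\bar\nabla\psi$. By (2.4), the tensor $\psi_j=\bar\nabla^j\psi$ solves

$$\mathsf G^0\partial_s\psi_j+\ell^{-1}\mathsf G^i\bar\nabla_i\psi_j=\mathsf M\psi_j+\ell^{-1}(\mathsf L\psi_j+R_j+R_j'),$$

where

$$|R_j|\lesssim(\sigma+\varepsilon)|\bar\nabla^{\le j}U|+|\bar\nabla^{\le j-1}\psi| .$$

The last term comes from the curvature of $\mathbb H$ and is absent for $j=0$. The term $R'_j$ is bounded by a sum of products

$$|\bar\nabla^{j_1}U|\cdots|\bar\nabla^{j_n}U|,\qquad n\ge2,\quad j_1+\dots+j_n\le6,\quad j_i\le5 .$$

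On a unit ball, the $L^2$ norm of such a product is at most $c\varepsilon^{1/2}$ times the $H^5$ norm of $U$. This is immediate from (1.15) if at most one factor is differentiated. Otherwise it follows from the Gagliardo-Nirenberg inequalities applied to $\bar\nabla U$.

By (1.3), $\psi_j$ is symmetric and its trace is a sum of products of the same kind. So Lemma 2.2 applies to $\psi_j$, up to a term like $R_j'$. Differentiating (2.6) gives remainders of the same two types, without the curvature term. Moreover

$$|\partial_s\mathsf G^0|+|\bar\nabla_i(\ell^{-1}\mathsf G^i)|\lesssim(\sigma+\varepsilon^{1/2})/\ell.$$

For $0<\lambda<1$, put

$$\mathsf e=\sum_{j\le5}\lambda^{2j}\Big(\langle\mathsf G^0\psi_j,\psi_j\rangle+|\bar\nabla^jw|^2+|\bar\nabla^j\tau|^2+\lambda^2|\bar\nabla^ju|^2\Big).$$

The curvature terms and the coupling $w\times y$ contribute at most $c_1\lambda\,\mathsf e/\ell$ to the energy identity. The weight $\varpi/\ell$ varies on each unit ball by a factor depending only on $\Lambda$, so the local product estimates can be summed. Integrating by parts and using Lemma 2.3, we get

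$$\frac d{ds}\int_{\mathbb H}\varpi\,\mathsf e\le\int_{\mathbb H}\frac\varpi\ell\Big(-(\Lambda-2)\sigma-\frac12+c_1\lambda+c_2(\lambda)\sigma+c_3(\lambda,\Lambda)\varepsilon^{1/2}\Big)\mathsf e .$$

The constants $c_1$ and $c_2$ do not depend on $p$ or $\Lambda$. Choose first $\lambda$ with $c_1\lambda\le\frac14$. Then choose $\Lambda=2+c_2(\lambda)$, which fixes $p$. For small $\varepsilon$ the right hand side is non-positive.

Thus $\int\varpi\,\mathsf e\lesssim\varepsilon^2$. Since $\varpi\ge\delta^\Lambda/\ell$, the Sobolev inequality on unit balls gives (2.7). ∎

## 3. Uniform Estimates

From now on $p$ is fixed by Proposition 2.4.

### 3.1 From PDEs to ODEs

We keep the assumptions (1.14) and (1.15). Write $f\in\mathcal O_j$ if $|\bar\nabla^{\le j}f|\lesssim\varepsilon\ell^{1/2}$. Then $U\in\mathcal O_3$. The class $\mathcal O_1$ is stable under multiplication by $C^1$-bounded functions, and in particular by smooth functions of $(U,\mathcal B,\ell^{-1})$.

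Put $\Psi=\Phi(I+P')^{-1}$. Then $\varphi=\Psi E$, $\varphi(\partial_s)=\Psi y$ and $\Psi-\Phi\in\ell^{-2}\mathcal O_1$.

**Lemma 3.1.** *We have $\Psi y\in\ell^{-2}\mathcal O_2$. Consequently $\iota Q_E$, $\iota Q_A$ and $\iota Q_\Phi$ belong to $\ell^{-2}\mathcal O_1$.*

*Proof.* Evaluate the last equation in (1.6) on an oriented orthonormal basis $Y_1,Y_2$ of $T_y\mathbb H$. We have

$$EY_1\times EY_2=-\ell^2(\det\mathsf E)\,y+O(\ell|\tau|),$$

and (1.3) gives $\operatorname{tr}\Psi-\Psi^T=-\Psi+O(|\Phi|^2)$. By (1.1),

$$(\det\mathsf E)\,M\ell^2\Psi y=(D_A\varphi)(Y_1,Y_2)+O(|\psi||\tau|+|\psi|^2).$$

The remainder and the spatial part of $\varphi$ are smooth functions of $(U,\mathcal B,\ell^{-1})$ that vanish with $\psi$. After up to two further derivatives, each term contains at least one factor of $U$ and at most three derivatives in total. Bound the most differentiated factor by (2.7). The others carry at most one derivative, and are bounded by (1.15). This proves the first claim.

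Each term of $\iota Q_E$, $\iota Q_A$ or $\iota Q_\Phi$ is a product of $\Psi y$ with the spatial part of $\varphi$, which is bounded in $C^1$. This proves the second claim. ∎

Let $\varphi^\perp$ be the $T\mathbb H$-component of the spatial part of $\varphi$, and set $H=\varphi^\perp(E^\perp)^{-1}$. An endomorphism $L$ of $T\mathbb H$ is the sum of a part that commutes with $J$ and a part $\hat L$ that anticommutes with $J$. The latter is its symmetric traceless part.

By (1.3) and Lemma 3.1, $\Phi$ is symmetric, and $\Phi y$ and $\operatorname{tr}\Phi$ belong to $\ell^{-2}\mathcal O_1$. Extending $\hat H$ by zero on $\mathbb Ry$, we obtain

$$H-\hat H\in\ell^{-2}\mathcal O_1,\qquad\Phi-\hat H\in\ell^{-2}\mathcal O_1.\tag{3.1}$$

**Proposition 3.2 (Deduction of the ODE).** *The field $Z=(\det E^\perp)^{1/2}\hat H$ satisfies*

$$\partial_sZ-JMZ\in\ell^{-2}\mathcal O_1.\tag{3.2}$$

*Proof.* Contracting the last equation in (1.6) with $\partial_s$ gives

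$$\partial_s\varphi=D_A(\Psi y)+y\times M\varphi-E\times M\Psi y+\iota Q_\Phi .$$

Let $f$ be the $y$-component of $M\Psi y$. Projecting on $T\mathbb H$ and using Lemma 3.1, we get

$$\partial_s\varphi^\perp-JM\varphi^\perp-fJE^\perp\in\ell^{-2}\mathcal O_1 .$$

With $\Theta=(\partial_sE^\perp)(E^\perp)^{-1}$, this becomes

$$\partial_sH-JMH-fJ+H\Theta\in\ell^{-3}\mathcal O_1.\tag{3.3}$$

Set $\chi=D_Ay=\mathrm{Id}+A\times y$. By (1.9), $\partial_sE^\perp-\chi\in\ell^{-2}\mathcal O_1$. In particular $\ell\Theta$ is bounded in $C^1$. Differentiating $\tau=-y\cdot E$ on $\mathbb H$, and using $D_AE=Q_E$, gives

$$\chi Y_1\cdot E^\perp Y_2-\chi Y_2\cdot E^\perp Y_1=-(d\tau+y\cdot Q_E)(Y_1,Y_2)\in\mathcal O_1 .$$

Divide by $\det E^\perp\simeq\ell^2$. It follows that the skew part of $\Theta$ belongs to $\ell^{-2}\mathcal O_1$.

Now take the part of (3.3) that anticommutes with $J$. The terms $fJ$ and $\hat H\hat\Theta$ commute with $J$, so they disappear. This is the helicity cancellation described in the introduction. By (3.1), what remains is

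$$\partial_s\hat H-JM\hat H+\tfrac12(\operatorname{tr}\Theta)\hat H\in\ell^{-3}\mathcal O_1 .$$

Since $\partial_s\det E^\perp=(\operatorname{tr}\Theta)\det E^\perp$, this is (3.2). ∎

### 3.2 Proof of the main theorems

*Proof of Theorem 1.7.* An element of $\ell^{-2}\mathcal O_1$ is $O(\varepsilon\ell^{-3/2})$ together with its first derivatives. Its integral from $s$ onwards is therefore $O(\varepsilon\ell^{-1/2})$ in the same sense.

By (1.9) and Lemma 3.1, the quantities $\partial_sw$, $\partial_s\tau$ and $\partial_s(\ell u)-w\times y$ belong to $\ell^{-2}\mathcal O_1$. They vanish initially for $w$, $\tau$ and $u$, in the sense that $w(0)=\tau(0)=u(0)=0$. Hence $w$, $\tau$, and then $u$, are $O(\varepsilon)$ in $C^1$.

The operator $JM$ is parallel and skew, and $\|Z(0)\|_{C^1}\lesssim\varepsilon$ by (1.14). So (3.2) gives $\|Z(s)\|_{C^1}\lesssim\varepsilon$. Finally, (3.1) gives

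$$\psi-(\det\mathsf E)^{-1/2}Z\in\ell^{-1}\mathcal O_1,$$

so $\|\psi(s)\|_{C^1}\lesssim\varepsilon$. ∎

*Proof of Theorem 1.3.* Take $p$ from Theorem 1.7, and then $N$ from Proposition 2.1. That proposition gives a solution on $\mathcal D$ and data satisfying (1.14). By Theorem 1.7 and continuity, the solution with these data exists on $[0,\infty[\times\mathbb H$, with $\|U\|_{C^1}\lesssim\varepsilon$. This proves (i).

This second solution extends slightly across $s=0$. By Proposition 1.6 (ii), it glues smoothly to the solution on $\mathcal D$.

The map $\operatorname{diag}(-1,-1,1)$ preserves the Lorentz and cross products. Together with $x^1\mapsto-x^1$, it preserves the class (1.5) and reverses time. So the past is constructed in the same way.

*Global hyperbolicity and completeness.* Let $\gamma$ be a future causal curve in the expanding region. Write $v=e(\dot\gamma)=v^0y+v^\perp$, so that $|v^\perp|\le v^0$. Since $E(\dot\gamma)=v+O(\varepsilon v^0)$,

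$$\dot s=(1+O(\varepsilon))\,v^0,\qquad\dot y=(s+B)^{-1}v^\perp+O(\varepsilon v^0/\ell).$$

Thus $|dy/ds|$ is bounded. Since $\mathbb H$ is complete, an inextendible causal curve reaches $s=0$ in the past and has $s\to\infty$ in the future. In $\mathcal D$, causal curves reach $t=0$ in the past and $\Sigma_*$ in the future. So the initial surface is a Cauchy surface.

Suppose now that $\gamma$ is an affinely parametrized geodesic. Then $\dot v=-\omega(\dot\gamma)\times v$, and $\omega(\dot\gamma)=A(\dot y)+Pv=O(\varepsilon v^0/\ell)$. Since $s+B$ is positive,

$$\dot v^0=-v\cdot\dot y-\dot v\cdot y\le c\varepsilon(v^0)^2/\ell .$$

Hence $dv^0/ds\le c\varepsilon v^0/(1+s)$, and so $\dot s\lesssim(1+s)^{1/2}$. The affine parameter therefore tends to infinity with $s$. This proves completeness.

*Asymptotics.* Integrating (1.9) and (3.2) gives $C^1$ fields $A_\infty$ and $Z_\infty$ with

$$|\bar\nabla^{\le1}(A-A_\infty)|+\big|\bar\nabla^{\le1}\big(Z-\exp(sJM)Z_\infty\big)\big|\lesssim\varepsilon\ell^{-1/2}.$$

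Put $\chi_\infty=\mathrm{Id}+A_\infty\times y$. A second integration gives $E^\perp=E^\perp(0)+s\chi_\infty+O(\varepsilon\ell^{1/2})$. With (3.1) and $e=(I+P')^{-1}E$, this proves (ii) for $\Phi_\infty=(\det\chi_\infty)^{-1/2}Z_\infty$.

*The limit surface.* The spatial part of $\varphi$ is $\hat HE^\perp+O(\varepsilon\ell^{-1/2})$. A symmetric traceless endomorphism $L$ of a plane has $\det L=-\frac12|L|^2$. Letting $s\to\infty$ in $R_A=Q_A$, and using (1.7), we get

$$R_{A_\infty}(Y_1,Y_2)=\tfrac12|M^{-1}Z_\infty|^2\,y .$$

In particular $D_{A_\infty}\chi_\infty=R_{A_\infty}\times y=0$. So the connection that $A_\infty$ induces on $y^\perp$ is the Levi-Civita connection of $g_\infty$, written in the coframe $\chi_\infty$. It is of class $C^1$.

If $\kappa$ denotes the Gauss curvature, the curvature of this connection on $(Y_1,Y_2)$ is $-\kappa(\det\chi_\infty)J$. By the Gauss equation it also equals $\big(\frac12|M^{-1}Z_\infty|^2+\det\chi_\infty\big)J$. This proves (iii). ∎

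**Remark 3.3.** In the expanding region we used only (1.12), $b\ge1$ and the local geometry of $\mathbb H$. The same proof therefore applies on a closed hyperbolic surface, with $b=1$ and $B=\mathrm{Id}$. It gives the future stability of the flat Milne universes as solutions of (1).

## Appendix A. Solutions of the constraint equations

*Proof of Theorem 1.4.* We first invert the linearized constraint. Diagonalize $M$. For an eigenvalue $m'\ne0$, the symbol of $\mathcal L$ is the map $\Phi\mapsto\Phi v$, where

$$v=i\xi_1n_2-i\xi_2n_1-m'n_0 .$$

This map is onto $\mathbb C^3$ for every nonzero complex vector $v$. Indeed, if $v'$ annihilates its range, the symmetric product of $v$ and $v'$ is a multiple of the metric. That product has rank at most two, so $v'=0$.

By homogeneity in $v$, the symbol of $\mathcal L\mathcal L^*$ is at least $c\langle\xi\rangle^2$. Let $\mathcal X^j$ be the space with norm $\|\langle x\rangle^{N+12}f\|_{C^{j,1/2}}$. The inverse of $\mathcal L\mathcal L^*$, conjugated by this weight, is a pseudo-differential operator of order $-2$. So $\mathcal L\mathcal L^*:\mathcal X^9\to\mathcal X^7$ is an isomorphism [28, Ch. 13].

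For a $V$-valued function $\varrho\in\mathcal X^8$, put $\vartheta=x^1dx^2-x^2dx^1$ and

$$\omega=\vartheta\int_0^1a\,\varrho(ax)\,da,\qquad e=dx+\vartheta\Big(\int_0^1a(1-a)\,\varrho(ax)\,da\Big)\times x .$$

Since $d(f\vartheta)=(2+r\partial_r)f\,dx^1\wedge dx^2$, we have $D_\omega e=0$ and $R_\omega=\varrho\,dx^1\wedge dx^2$.

For $r\ge2$, extending both integrals to $[0,\infty[$ gives (1.4) at $t=0$, with $\hat x=x/r$ and

$$\mathbf k=\int_0^\infty a\,\varrho(a\hat x)\,da,\qquad\mathbf k'=-\int_0^\infty a^2\varrho(a\hat x)\times\hat x\,da .$$

The tails $\int_1^\infty$ are $O(\langle x\rangle^{-N}\|\varrho\|_{\mathcal X^8})$ in $C^{8,1/2}$. Also $\mathbf k$, $\mathbf k'$, $\omega$ and $e-dx$ are bounded in $C^{8,1/2}$ by $c\|\varrho\|_{\mathcal X^8}$.

For $f\in\mathcal X^9$, let $\Phi$ be obtained from $\varepsilon\Phi^{\rm lin}+\mathcal L^*f$ by adding to its first component the quadratically small multiple of the identity that makes $F_1=0$. The remaining constraints are

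$$\varrho=(e\times Se)(\partial_1,\partial_2),\qquad\big((D_\omega\Phi)\wedge e-\mathcal N\big)(\partial_1,\partial_2)=0.\tag{A.1}$$

They define a smooth map from a neighbourhood of zero in $\mathbb R\times\mathcal X^8\times\mathcal X^9$ to $\mathcal X^8\times\mathcal X^7$. Its differential in $(\varrho,f)$ at zero is triangular, with diagonal $(I,\mathcal L\mathcal L^*)$. The implicit function theorem gives solutions with $\varrho=O(\varepsilon)$ and $f=O(\varepsilon^2)$. They satisfy the required bound (1.5).

These solutions are smooth. Suppose that $\varrho\in C^{j,1/2}_{\rm loc}$ and $f\in C^{j+1,1/2}_{\rm loc}$. The second equation in (A.1) is a second order elliptic system for $f$, with $C^{j,1/2}_{\rm loc}$ coefficients and right hand side. Schauder theory gives $f\in C^{j+2,1/2}_{\rm loc}$, hence $S\in C^{j+1,1/2}_{\rm loc}$. The first equation reads

$$\varrho(x)=(\operatorname{tr}S-S)\Big(-n_0+x\times\Big(\int_0^1a(1-a)\,\varrho(ax)\,da\times x\Big)\Big).$$

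Along each ray, this is a regular linear Volterra equation for $a\mapsto a\varrho(ax)$, with parameter $x$. So $\varrho$ is as regular as $S$, and we conclude by induction.

Finally, suppose that $\Phi_\infty=0$ along a sequence $\varepsilon\to0$. By (2.3) and (2.7), the fields $\varepsilon^{-1}\Phi$ converge locally uniformly to the solution of $\operatorname{curl}\Phi=M\Phi$ on Minkowski space with data $\Phi^{\rm lin}$. This limit solves $\Box\Phi=M^2\Phi$ with Schwartz data. By Theorem 1.3 (ii), it is $O(s^{-3/2})$ along every ray $X_*(y)+sy$. By stationary phase, its Fourier transform vanishes. Hence $\Phi^{\rm lin}=0$. ∎
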